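\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{nnthm}{Theorem}
\newtheorem*{eichler}{Eichler's theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\renewcommand{\O}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\td}{td}

\parskip=\medskipamount

\title[Selectivity in Prime Degree]{A Short Proof of the Selectivity
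Theorem in Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R54; Secondary 11S45, 16H10}
\keywords{Order, central simple algebra, selectivity, stable lattice}

\begin{document}

\begin{abstract}
A commutative order in a central simple algebra over a number field
may embed into some maximal orders and not into others. Linowitz and
Shemanske determined when this happens in algebras of odd prime degree
$p$: an order in a maximal subfield embeds into all isomorphism
classes of maximal orders or into exactly one $p$th of them, according
to conditions on a class field and on the conductor. Their proof uses
the building for $SL_p$. Arenas-Carmona later deduced the result from
a general formula, proved by matrix computations and the lifting of
idempotents. We give a short proof of the full theorem which needs
neither method. Beyond Eichler's theorem on principal ideals and the
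basic properties of the Artin map, it uses only Nakayama's lemma and a
composition series.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a central simple algebra of degree $n$ over a number field
$K$. Whether a field extension $L/K$ of degree $n$ embeds into $B$ is
a local question: by the Albert--Brauer--Hasse--Noether theorem, it
does so precisely when the index of $B$ at each prime of $K$ divides
all the local degrees of $L$ above that prime. The corresponding
question for orders is not local. Maximal orders of $B$ cannot be told
apart at any completion, yet one of them may contain a copy of the
ring of integers $\O_L$ while another does not. Chevalley
\cite{Chevalley} measured this effect for matrix algebras.

\begin{nnthm}
Let $[L:K]=n$ and let $\widetilde K$ be the Hilbert class field of
$K$. Among the isomorphism classes of maximal orders in $M_n(K)$,
those admitting an embedding of $\O_L$ have proportion
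$1/[L\cap\widetilde K:K]$.
\end{nnthm}

Chinburg and Friedman \cite{CF} treated arbitrary quadratic orders in
quaternion algebras satisfying the Eichler condition, and called an
order \emph{selective} if it embeds into some maximal orders but not
all. Their work was carried over to Eichler orders in \cite{CX} and
\cite{GQ}. In higher degree, Arenas-Carmona \cite{AC03} extended
Chevalley's formula to algebras without partial ramification. Linowitz
and Shemanske \cite{LS} then settled the problem for every order
$\Omega\subseteq\O_L$ when $n=p$ is an odd prime. They attach an
unramified class field $K(\R)$ to a maximal order $\R\supseteq\Omega$,
and prove the following; the complete statement, which also identifies
the classes, is Theorem~\ref{thm:main}.

\begin{nnthm}
The order $\Omega$ is selective if and only if $L\subseteq K(\R)$ and
every prime dividing the norm of the conductor of $\Omega$ splits in
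$L$. In that case it embeds into exactly one $p$th of the isomorphism
classes of maximal orders.
\end{nnthm}

The proof in \cite{LS} chooses generators of $\Gal(K(\R)/K)$ with
prescribed splitting in $L$, passing to the Galois closure of $L$ when
necessary. It then builds representatives of the isomorphism classes
from chambers in the building for $SL_p$, and treats three cases with
the help of the different and the Dedekind--Kummer theorem. More
recently, Xie and Xu \cite{XX} have derived an embedding criterion for
arbitrary orders of $B$ from the Brauer--Manin obstruction, and Yang
\cite{Yang} has studied optimal embeddings in degree three.

The simplest earlier proof that we know, and the one closest to ours,
is that of Arenas-Carmona \cite{AC12}. He describes the classes
admitting a commutative order, in any degree, in terms of the residue
fields of that order. The work lies in a local computation. He puts a
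conjugating matrix into elementary divisor form to obtain a flag of
invariant subspaces over the residue field, and lifts matrices to go
in the other direction (Lemmas 3.1 and 3.2 of \cite{AC12}). This
settles the case in which all irreducible residual representations
have the same dimension (Lemmas 3.3 and 3.4). To reach the general
case he lifts idempotents, splits the order and a centralizer into
blocks, and reassembles maximal orders from the blocks (Lemmas 4.1 and
4.2, Proposition 4.3).

In this paper that whole computation is replaced by one observation.
\emph{Every} lattice stable under a commutative order has \emph{every}
residue field of the order as a quotient. The kernel is again a stable
lattice, so the step can be repeated at will, and a composition series
shows that nothing else can happen. No basis, idempotent or
decomposition is needed, and no distinction is made between split,
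inert and ramified primes of $L$. The saving does not come from
restricting to prime degree: the same lines give the local result of
\cite{AC12} in every degree (Proposition~\ref{prop:local} and
Remark~\ref{rem:division}).

It follows at once that the classes admitting $\Omega$ form the
subgroup of $\Gal(K(\R)/K)$ generated by the norms of the maximal
ideals of $\Omega$, and the theorem is read off from this. That
description is equivalent to Arenas-Carmona's formula in the present
setting, and the way we read off the theorem is close to
\cite[\S5]{AC12}. Stable lattices and composition series also appear
in \cite{AC12}, the occurrence of all residue fields in the reduction
is proved with idempotents in \cite[\S2]{AC13}, and moving from one
stable lattice to the next is familiar from Ribet's lemma
\cite{Ribet}. Our contribution is the shorter argument. We use no
result of these papers or of \cite{LS}. As in all the earlier proofs,
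two classical inputs remain: class field theory, and strong
approximation, which we take in the form of Eichler's theorem.

Section~\ref{sec:local} contains the local argument. In
Section~\ref{sec:global} we set up the class field, state the main
theorem with an example and a corollary, and prove it.

\section{Local Results}\label{sec:local}

Let $k$ be a non-archimedean local field with valuation ring $\O$,
uniformizer $\pi$ and normalized valuation $\ord$, and let $V$ be a
$k$-vector space of dimension $n$. Lattices are always of full rank,
and $\ell$ denotes length over $\O$. The maximal orders of $\End_k(V)$
are the rings $\End_\O(\Lambda)$, where the lattice $\Lambda\subset V$
is determined up to a scalar \cite[(17.3), (37.26)]{Reiner}. Thus any
two are conjugate, and the normalizer of $\End_\O(\Lambda)$ is
$k^\times GL(\Lambda)$, whose determinants form the group
$\O^\times(k^\times)^n$. The \emph{type distance}
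\[
\td(\fM,\,x\fM x^{-1})=-\ord(\det x)\in\Z/n\Z
\qquad (x\in GL(V))
\]
between two maximal orders is therefore well defined. It satisfies
$\td(\fM,\fM'')=\td(\fM,\fM')+\td(\fM',\fM'')$, and takes every value
as its second argument varies. If $\Lambda'=x\Lambda\subseteq\Lambda$,
then $\ord(\det x)=\ell(\Lambda/\Lambda')$, so
\begin{equation}\label{eq:length}
\td\bigl(\End_\O(\Lambda),\End_\O(\Lambda')\bigr)
\equiv-\ell(\Lambda/\Lambda')\pmod n .
\end{equation}
In particular this is the type distance of \cite{LS}.

We use Nakayama's lemma in the following form \cite[Corollary
2.5]{AM}: if $M$ is a finitely generated module over a commutative
ring and $\mathfrak aM=M$ for an ideal $\mathfrak a$, then some
element of $1+\mathfrak a$ annihilates $M$.

Let $A$ be a commutative $\O$-subalgebra of a maximal order $\fM$ of
$\End_k(V)$, with $1\in A$. Since $A$ is finite over $\O$, each
maximal ideal $\fm$ of $A$ contains $\pi$. Put
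$f(\fm)=[A/\fm:\O/\pi\O]=\ell(A/\fm)$.

\begin{prop}\label{prop:local}
As $\fM'$ runs over the maximal orders containing $A$, the values
$\td(\fM,\fM')$ form the subgroup of $\Z/n\Z$ generated by the
integers $f(\fm)$.
\end{prop}

\begin{proof}
Write $\fM=\End_\O(\Lambda)$. After scaling lattices, the maximal
orders containing $A$ are the rings $\End_\O(\Lambda')$ with
$\Lambda'\subseteq\Lambda$ an $A$-stable lattice. We claim that the
lengths $\ell(\Lambda/\Lambda')$ which occur are exactly the finite
sums of the numbers $f(\fm)$, repetitions and the empty sum allowed.
In the finite group $\Z/n\Z$ these sums fill out the subgroup
generated by the $f(\fm)$, so the claim and \eqref{eq:length} give the
proposition.

Each composition factor of the finite $A$-module $\Lambda/\Lambda'$ is
isomorphic to some $A/\fm$, so $\ell(\Lambda/\Lambda')$ is such a sum.

Conversely, let $\Lambda'$ be any $A$-stable lattice and $\fm$ any
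maximal ideal of $A$. As $A$ acts faithfully on $\Lambda'$, Nakayama's
lemma gives $\fm\Lambda'\neq\Lambda'$. Hence $\Lambda'/\fm\Lambda'$ is
a nonzero vector space over $A/\fm$, and the preimage of a hyperplane
is an $A$-stable lattice $\Lambda''$ with
$\ell(\Lambda'/\Lambda'')=f(\fm)$. Starting from $\Lambda$ and
repeating this step, we obtain every sum.
\end{proof}

\begin{remark}\label{rem:division}
Although we do not need it, the proof applies equally to $M_n(D)$,
where $D$ is a central division algebra of degree $d$ over $k$, with
maximal order $\Delta$ and residue field $\overline\Delta$. One uses
right $\Delta$-lattices, lengths over $\Delta$ and reduced norms, and
replaces the hyperplane by a maximal $(A,\Delta)$-sub-bimodule. A
finite simple bimodule is killed by some $\fm$ and by the radical of
$\Delta$, so it is a field factor of
$(A/\fm)\otimes_{\O/\pi\O}\overline\Delta$. All these factors have
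length $f(\fm)/\gcd(f(\fm),d)$ over $\Delta$, and this number takes
the place of $f(\fm)$. This is the local computation behind
\cite[Theorem 1.1]{AC12}.
\end{remark}

\section{Maximal Orders over Number Fields}\label{sec:global}

From now on $p$ is an odd prime, $B$ is a central simple algebra of
dimension $p^2$ over a number field $K$, and $\R$ is a maximal
$\O_K$-order in $B$. A subscript $\nu$ denotes completion at a prime
$\nu$ of $K$, and $\nr$ is the reduced norm. We recall the standard
facts that we use.

Since $p$ is odd, every infinite prime splits in $B$. Let $\Sigma$ be
the set of finite primes with $B_\nu\cong M_p(K_\nu)$. At the finitely
many other finite primes $B_\nu$ is a division algebra, and so has a
unique maximal order \cite[(12.8)]{Reiner}. At every prime,
$\nr(B_\nu^\times)=K_\nu^\times$ \cite[(33.4)]{Reiner}.

Lattices in $B$ correspond bijectively to families of lattices in the
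$B_\nu$, for $\nu$ finite, which equal $\R_\nu$ for almost all $\nu$.
Inclusions, left and right orders, and maximality of orders can all be
checked locally \cite[\S\S5, 8, 11]{Reiner}. By the Skolem--Noether
theorem, two maximal orders are isomorphic as $\O_K$-algebras if and
only if they are conjugate under $B^\times$.

Finally, we need the following result \cite[(34.9)]{Reiner}. Its usual
hypotheses, the Eichler condition and positivity at the ramified real
primes, are automatic in odd degree.

\begin{eichler}
Let $\E$ be a maximal order in $B$ and let $I\subset B$ be a lattice
with $I\E=I$. If the fractional ideal $\nr(I)$ of $K$ is principal,
then $I=b\E$ for some $b\in B^\times$.
\end{eichler}

Here, if $I_\nu=x_\nu\E_\nu$, the valuation of $\nr(I)$ at $\nu$ is
$\ord_\nu\nr(x_\nu)$.

\subsection{The class field of a maximal order}

Let $J_K$ and $J_B$ be the idele groups of $K$ and $B$, and let
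$\fN(\R)\subset J_B$ consist of the ideles which normalize $\R_\nu$ at
every finite $\nu$. As in \cite{LS}, put
\[
G_\R=J_K/K^\times\nr(\fN(\R)).
\]
By the local facts above, $\nr(\fN(\R))$ is the group of ideles whose
valuation at each $\nu\in\Sigma$ is divisible by $p$. So $G_\R$ is a
quotient of the ideal class group of $K$. It is generated by the
classes $[\nu]$ of the finite primes, which satisfy $[\nu]^p=1$, and
$[\nu]=1$ if $\nu\notin\Sigma$. For integers $t_\nu$, almost all zero,
the definition of $G_\R$ says that
\begin{equation}\label{eq:relations}
\prod_{\nu\in\Sigma}[\nu]^{t_\nu}=1
\iff
\begin{array}{l}
\text{there is an $a\in K^\times$ with}\\
\text{$\ord_\nu a\equiv t_\nu\pmod p$ for all $\nu\in\Sigma$.}
\end{array}
\end{equation}

Let $K(\R)$ be the class field corresponding to $G_\R$. It is an
unramified abelian extension of $K$. We identify $G_\R$ with
$\Gal(K(\R)/K)$ by the Artin map, so that $[\nu]$ is the Frobenius
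element of $\nu$. For a field $L$ between $K$ and $K(\R)$, the map
$\Frob_{L/K}\colon G_\R\to\Gal(L/K)$ is then restriction to $L$.

\subsection{Counting the isomorphism classes}

For maximal orders $\E$ and $\E'$ in $B$, define as in \cite{LS}
\[
\rho(\E,\E')=\prod_{\nu\in\Sigma}[\nu]^{\td(\E_\nu,\E'_\nu)}\in G_\R .
\]
Almost all factors are trivial, and
$\rho(\R,\E')=\rho(\R,\E)\,\rho(\E,\E')$. The next proposition is a
well-known consequence of Eichler's theorem.

\begin{prop}\label{prop:classes}
The map $\E\mapsto\rho(\R,\E)$ induces a bijection from the set of
isomorphism classes of maximal orders in $B$ onto $G_\R$.
\end{prop}

\begin{proof}
The map is onto, since the type distances from $\R$ can be prescribed
at any finite set of primes in $\Sigma$. It remains to show that
$\rho(\E,\E')=1$ if and only if $\E$ and $\E'$ are conjugate. If
$\E'=b\E b^{-1}$, apply \eqref{eq:relations} with $a=\nr(b)^{-1}$.

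Suppose that $\rho(\E,\E')=1$. By \eqref{eq:relations} there is an
$a\in K^\times$ with $\ord_\nu a\equiv-\td(\E_\nu,\E'_\nu)\pmod p$ for
all $\nu\in\Sigma$. For each finite $\nu$ choose
$x_\nu\in B_\nu^\times$ with
\[
\E'_\nu=x_\nu\E_\nu x_\nu^{-1},\qquad
\ord_\nu\nr(x_\nu)=\ord_\nu a,
\]
taking $x_\nu=1$ for almost all $\nu$. This is possible: for
$\nu\in\Sigma$, a solution of the first equation solves the second
modulo $p$ and can be adjusted by a scalar, while for
$\nu\notin\Sigma$ any element of reduced norm $a$ will do. The lattice
$I$ with $I_\nu=x_\nu\E_\nu$ has right order $\E$, left order $\E'$
and reduced norm $a\O_K$. By Eichler's theorem $I=b\E$, and therefore
$\E'=b\E b^{-1}$.
\end{proof}

\subsection{Selectivity and the main theorem}

Let $L\subset B$ be a field of degree $p$ over $K$, and let $\Omega$
be an $\O_K$-order of rank $p$ in $L$, with conductor
$\ff=\{x\in\O_L: x\O_L\subseteq\Omega\}$. Every order lies in a
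maximal one, and we take $\R$ to contain $\Omega$.

\begin{theorem}[Linowitz--Shemanske]\label{thm:main}
Consider the conditions
\begin{enumerate}
\item $L\subseteq K(\R)$;
\item every prime of $K$ dividing $N_{L/K}(\ff)$ splits in $L$.
\end{enumerate}
If either fails, then every maximal order of $B$ contains a
$B^\times$-conjugate of $\Omega$. If both hold, then a maximal order
$\E$ contains a conjugate of $\Omega$ if and only if
$\Frob_{L/K}(\rho(\R,\E))=1$, and these orders make up exactly one
$p$th of the isomorphism classes.
\end{theorem}

Under (1) the extension $L/K$ is cyclic and unramified of degree $p$,
so every finite prime either splits completely or is inert. Before the
proof we give an illustration, and a consequence noted in \cite{LS}.

\begin{example}
Let $K=\Q(\sqrt{-23})$, which has class number $3$, and let $L$ be its
Hilbert class field, embedded in $B=M_3(K)$. Then $K(\R)=L$, and a
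prime splits in $L$ exactly when it is principal. For an integer
$c>1$, the conductor of $\O_K+c\O_L$ is a proper ideal containing
$c\O_L$. The primes of $K$ above $2$ are not principal, so
$\O_K+2\O_L$ embeds into all three classes of maximal orders. The
ideal $5\O_K$ is a principal prime, so $\O_K+5\O_L$ embeds into only
one.
\end{example}

\begin{cor}
If $B$ is a division algebra, then $\Omega$ is not selective.
\end{cor}

\begin{proof}
By the Albert--Brauer--Hasse--Noether theorem there is a finite prime
$\nu\notin\Sigma$. It splits completely in $K(\R)$, as $[\nu]=1$. It
does not split in $L$, as $L\otimes_KK_\nu$ lies in the division
algebra $B_\nu$. So (1) fails.
\end{proof}

The theorem follows from two propositions. For a maximal ideal $\fm$
of $\Omega$ lying over the prime $\nu$ of $K$, put
$f(\fm)=[\Omega/\fm:\O_K/\nu]$. Let
\[
S=\bigl\langle\,[\nu]^{f(\fm)} :
\fm\subset\Omega\text{ maximal},\ \nu=\fm\cap\O_K\,\bigr\rangle
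\subseteq G_\R .
\]

\begin{prop}\label{prop:S}
A maximal order $\E$ contains a conjugate of $\Omega$ if and only if
$\rho(\R,\E)\in S$.
\end{prop}

\begin{proof}
The order $\E$ contains a conjugate of $\Omega$ exactly when some
conjugate $\E'$ of $\E$ contains $\Omega$. By
Proposition~\ref{prop:classes}, it suffices to show that $S$ is the
set of values $\rho(\R,\E')$ for maximal orders $\E'\supseteq\Omega$.

To give such an $\E'$ is to choose, independently for each finite
$\nu$, a maximal order $\E'_\nu\supseteq\Omega_\nu$, equal to $\R_\nu$
for almost all $\nu$. For $\nu\notin\Sigma$ the only choice is
$\R_\nu$, and $[\nu]=1$. For $\nu\in\Sigma$, apply
Proposition~\ref{prop:local} to $A=\Omega_\nu$. Since
$\Omega_\nu/\nu\Omega_\nu=\Omega/\nu\Omega$, the residue fields of $A$
are the $\Omega/\fm$ with $\fm$ over $\nu$. So the factor at $\nu$ of
$\rho(\R,\E')$ ranges over exactly the group generated by the
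corresponding $[\nu]^{f(\fm)}$. These groups together generate $S$.
\end{proof}

\begin{prop}\label{prop:computeS}
If conditions \textup{(1)} and \textup{(2)} hold, then
$S=\Gal(K(\R)/L)$. Otherwise $S=G_\R$.
\end{prop}

\begin{proof}
Write $F=K(\R)$. Let $\fP$ be a prime of $L$ over $\nu$, and put
$\fm=\fP\cap\Omega$. The tower of fields
\[
\O_K/\nu\ \subseteq\ \Omega/\fm\ \subseteq\ \O_L/\fP
\]
shows that $f(\fm)$ divides the inertia degree $f(\fP/\nu)$, so
$[\nu]^{f(\fP/\nu)}\in S$. This element is the restriction to $F$ of
the Frobenius element of $\fP$ in the unramified abelian extension
$FL/L$. These Frobenius elements generate $\Gal(FL/L)$, by the
surjectivity of the Artin map \cite[Chapter X, \S1]{Lang}, and
$\Gal(FL/L)$ restricts onto $\Gal(F/F\cap L)$. Hence
\[
S\supseteq\Gal(F/F\cap L).
\]
If (1) fails, then $F\cap L=K$ because $[L:K]$ is prime, and
$S=G_\R$.

Assume (1). Then $\Gal(F/L)$ has index $p$, so $S=\Gal(F/L)$ if every
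generator $[\nu]^{f(\fm)}$ acts trivially on $L$, and $S=G_\R$
otherwise. If $\nu$ splits in $L$, then $[\nu]$ already acts
trivially. If $\nu$ is inert, then $[\nu]$ acts with order $p$. In
that case, by lying over, the only maximal ideal of $\Omega$ above
$\nu$ is $\fm=\Omega\cap\nu\O_L$, and the tower has total degree $p$.
So $[\nu]^{f(\fm)}$ acts trivially if and only if $f(\fm)=p$, that is,
if and only if $\Omega+\nu\O_L=\O_L$. Finally,
\[
\Omega+\nu\O_L=\O_L
\iff \ff+\nu\O_L=\O_L
\iff \nu\nmid N_{L/K}(\ff).
\]
The second equivalence is clear, and so is the first from right to
left, since $\ff\subseteq\Omega$. From left to right, Nakayama's lemma
applied to the $\O_K$-module $\O_L/\Omega$ gives an element of $1+\nu$
lying in $\ff$. Thus $S=\Gal(F/L)$ precisely when no inert prime
divides $N_{L/K}(\ff)$, which is condition (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
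If (1) or (2) fails, then $S=G_\R$. If both hold, then $S$ is the
kernel of $\Frob_{L/K}$ and has index $p$. In either case
Proposition~\ref{prop:S} identifies the maximal orders containing a
conjugate of $\Omega$, and Proposition~\ref{prop:classes} counts their
isomorphism classes.
\end{proof}

\end{document}
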